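\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\arrival}{\textrm{ARRIVAL}}
\newcommand{\garrival}{\textrm{G-ARRIVAL}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\softO}{\widetilde{\mathcal{O}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\bit}{bit}

\title{ARRIVAL: Near-Cubic Algorithm \& $\mathsf{P}$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

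\begin{document}
\maketitle

\begin{abstract}
In \arrival, a token walks on a directed graph in which every vertex uses its two outgoing edges in turn, and we have to predict at which of two destinations the walk ends. Haslebacher (ICALP '25) solved the problem in time $2^{\bigO(k\log^2 n)}$ on $n$-vertex graphs of treewidth $k$. Very recently, Fan and Kim gave an algorithm for all graphs that performs $\bigO(n^5)$ arithmetic operations on numbers with $\bigO(n^2)$ bits.

We give a deterministic algorithm that performs $\bigO(n^3\log^3 n)$ arithmetic operations on numbers with $\softO(n)$ bits. It determines how often each edge is traversed. It also solves the generalization \garrival, where the number of tokens is given in binary, with the same number of operations.

We then show that \arrival\ is $\PP$-complete, even on outerplanar graphs. Since the problem is in logarithmic space on forests, this settles its complexity for every bound on the treewidth: It lies in $\LL$ for treewidth one and is $\PP$-complete from treewidth two onwards.
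\end{abstract}

\section{Introduction}
\label{sec:introduction}

\arrival\ is a zero-player game due to Dohrau et al.~\cite{dohrau}. It is played on a directed graph with an origin $o$ and two destinations $d$ and $\overline d$. Each vertex has an \emph{even} and an \emph{odd} outgoing edge, and some destination can be reached from every vertex. A token starts at $o$. It leaves a vertex along the even edge on its first, third, fifth, \dots\ visit, and along the odd edge on all other visits. The walk stops at the first destination that it meets, and the question is whether this is $d$. Simulation does not answer the question efficiently, because the walk may be exponentially long.

Dohrau et al.\ placed \arrival\ in $\mathsf{NP}\cap\mathsf{CoNP}$, and G\"artner et al.~\cite{subexp} solved it in time $2^{\bigO(\sqrt n\log n)}$ on graphs with $n$ vertices. Haslebacher~\cite{haslebacher} obtained the bound $2^{\bigO(k\log^2 n)}$ for graphs of treewidth $k$. In a recent preprint, Fan and Kim~\cite{fankim} proved that \arrival\ is in $\PP$. Their algorithm needs $\bigO(n^5)$ arithmetic operations, and their analysis bounds the length of the numbers by $\bigO(n^2)$ bits, which amounts to $\softO(n^7)$ bit operations. This leaves two questions: How small can the polynomial be made? And does \arrival, at least for small treewidth, belong to a class below $\PP$?

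Our first result (Theorem~\ref{thm:algorithm}) is a deterministic algorithm that needs $\bigO(n^3\log^3 n)$ arithmetic operations and $\softO(n^4)$ bit operations on every graph. Up to logarithmic factors, this is what Gaussian elimination spends on the corresponding question for a random walk. The algorithm works for \garrival, which allows many tokens and many destinations, and the number of arithmetic operations does not depend on the number of tokens. It also works for arbitrary out-degrees. With $m$ edges it needs $\softO(n^2m)$ arithmetic operations, where Fan and Kim need $\bigO(n^4m)$ for a single token.

The algorithm repeatedly solves a \emph{coarse} instance, in which every vertex sends long batches of tokens along the same edge. Such an instance can be simulated quickly, and its solution reveals something about the true number of visits of at least one vertex. We do not know which vertex this is, so we search at all vertices simultaneously, using multiplicative weights. The visit counts can have $\Theta(n^2)$ bits in total, which is too much to learn bit by bit. However, after dividing them by the visit counts of the random walk, neighboring vertices have similar values. This allows groups of vertices to share their search, and only $\bigO(n\log n)$ bits remain to be found.

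Our second result (Theorem~\ref{thm:hardness}) is that \arrival\ is $\PP$-complete under logspace reductions, already on outerplanar graphs and hence on graphs of treewidth two. In particular, the quasi-polynomial bound of~\cite{haslebacher} cannot be turned into an $\mathsf{NC}$-algorithm for any fixed $k\ge2$ unless $\mathsf{NC}=\PP$. The reduction builds a gadget that turns the token back a certain number of times before letting it through, where the binary expansion of this number lists the gate values of a given circuit. Two almost identical copies of the gadget then race against each other. The value two is best possible unless $\LL=\PP$ (Proposition~\ref{prop:forests}).

The second question is thus answered completely, while the first is not: We do not know whether a subcubic number of operations is possible, even for bounded treewidth.

\subsection{Related Work}

Before~\cite{fankim}, the best bound for general graphs was $2^{\bigO(n^{1/3}\log^{2/3}n)}$, due to Ghorbani et al.~\cite{cuberoot}. Faster algorithms were known for tree-like multigraphs~\cite{auger,treelike} and for ladders~\cite{ladders}. \garrival\ reduces to finding a fixed point of an $\ell_1$-contraction~\cite{haslebacher}, and Chen and Daskalakis~\cite{chendask} have just shown that such fixed points can be approximated with polynomially many arithmetic operations and linear programs. This gives another polynomial bound, of considerably larger degree.

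The strongest lower bounds for \arrival\ that we are aware of are hardness for $\mathsf{NL}$~\cite{switching}, and for $\mathsf{CC}$ and $\mathsf{PL}$~\cite{manuell}. $\PP$-hardness was known for two more expressive models, namely for succinctly encoded switching orders~\cite{switching} and for recursive instances~\cite{webster}. Our gadgets extend the binary counters that appear in~\cite{dohrau,manuell}, and the way in which we compose them is related to the return flows of Auger et al.~\cite{auger}.

\paragraph*{Comparison to the Polynomial-Time Algorithms}

Our algorithm borrows an idea from each of~\cite{fankim} and~\cite{chendask}. Fan and Kim replace the switching rule by an even split outside of a few selected periods. They prove that the solution of the resulting discounted system is either correct or finds a new correct period at some vertex. Our Lemma~\ref{lem:witness} is an integral, undiscounted version of their argument for intervals of any length. Chen and Daskalakis turn a guarantee of the form ``at least one coordinate is correct'' into an algorithm by keeping exponential weights for each coordinate, a technique that also recalls Clarkson's reweighting~\cite{clarkson}. We do the same. The speedup comes from two further ingredients: Coarse instances need no linear algebra, and the weights are shared along a hierarchy of groups.

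The simulation of coarse instances uses dynamic trees in the way that is familiar from maximum flows~\cite{goldbergtarjan} and stable allocations~\cite{deanmunshi}. Comparing the token with a random walk is classical as well. Lemma~\ref{lem:phases} is in the spirit of the bounds of Holroyd and Propp~\cite{holroydpropp}, and Friedrich and Levine~\cite{friedrichlevine} have used approximate visit counts to accelerate simulations.

\subsection{Outline}

Section~\ref{sec:preliminaries} defines \garrival\ and collects the tools that we use. The algorithm is developed in Section~\ref{sec:algorithm}: We introduce coarse instances in Section~\ref{ssec:coarse}, form the groups in Section~\ref{ssec:groups}, and put the two together in Section~\ref{ssec:search}. Section~\ref{sec:hardness} contains the hardness proof and can be read independently.

\section{Preliminaries}
\label{sec:preliminaries}

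A \emph{rotor graph} is a directed multigraph $G=(V,E)$, possibly with loops, in which the outgoing edges of each vertex $v$ are numbered $e_{v,0},\dots,e_{v,\deg(v)-1}$, where $\deg(v)\ge1$. We write $n\coloneqq|V|\ge2$ and $m\coloneqq|E|\ge n$. Tokens that depart from $v$ use these edges cyclically, beginning with $e_{v,0}$. Hence, the first $z$ departures from $v$ use the edge $e=e_{v,i}$ exactly
\begin{equation}
\label{eq:h}
 h_e(z)\coloneqq\left\lceil\frac{z-i}{\deg(v)}\right\rceil
 \quad\text{times, and}\quad
 \left|h_e(z)-\frac{z}{\deg(v)}\right|<1 .
\end{equation}
A \emph{switch graph} is a rotor graph in which all out-degrees are two. There, $e_{v,0}$ is the even edge and $e_{v,1}$ is the odd edge.

An instance of \garrival~\cite{hoang,haslebacher} consists of a rotor graph, a set $T\subseteq V$ of \emph{terminals} that can be reached from every vertex, and a number $t_v^+\in\N_0$ for each $v\in T$. We put $t^+\coloneqq\sum_{v\in T}t_v^+\ge1$ and $N\coloneqq V\setminus T$. At the start, each terminal $v$ sends $h_e(t_v^+)$ tokens along each of its outgoing edges $e$. Let $b_v$ be the number of tokens that are now on $v\in N$. These tokens are moved one step at a time, in any order, until all of them are on terminals. We call such a sequence of moves a \emph{run}. The task is to compute how many tokens end at each terminal. \arrival\ is the special case of a switch graph with terminals $d$ and $\overline d$, and one extra terminal that sends a single token to $o$.

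\begin{theorem}[Runs are Equivalent~\cite{hlmppw,subexp}]
\label{thm:runs}
Every run is finite, and the number $x_v$ of departures from $v\in N$ is the same in all runs.
\end{theorem}

We call $x=(x_v)_{v\in N}$ the \emph{run profile}. Let $E_N$ be the set of edges with tail in $N$. An edge $e=(u,v)\in E_N$ is traversed $x(e)\coloneqq h_e(x_u)$ times, so the run profile determines the answer. Since no token remains in $N$, we have \emph{flow conservation},
\begin{equation}
\label{eq:conservation}
 \sum_{e=(v,u)\in E_N}x(e)=b_v+\sum_{e=(u,v)\in E_N}x(e)\qquad(\forall v\in N).
\end{equation}
A non-terminal that cannot be reached within $N$ from a vertex $v$ with $b_v>0$ never sees a token. We remove all such vertices from $N$ and assume that $N$ is still non-empty.

Logarithms are binary, and $\softO$ hides factors that are polylogarithmic in the input size. An \emph{arithmetic operation} is an addition, subtraction, multiplication, division, comparison, or rounding of rational numbers.

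\subsection{Dynamic Trees}

\begin{lemma}[Dynamic Trees~\cite{sleatortarjan}]
\label{lem:trees}
A forest of in-trees on $n$ vertices with edge costs can be maintained with $\bigO(\log n)$ amortized arithmetic operations for each of the following requests: find the root of a vertex; add an edge from a root to a vertex of another tree; delete an edge; find a cheapest edge on the path from a vertex to its root; add a number to all costs on such a path.
\end{lemma}

\subsection{Treewidth and Circuits}

Treewidth and outerplanarity always refer to the underlying simple undirected graph. We only need three standard facts. The graphs of treewidth at most one are the forests. Outerplanar graphs have treewidth at most two. A graph is outerplanar if its vertices can be placed on a line such that its edges are non-crossing arcs above the line.

A \emph{NAND-circuit} is a sequence of gates $g_0,\dots,g_s$ with $g_0=1$ and $g_i=\neg(g_{a(i)}\wedge g_{b(i)})$ for given indices $a(i),b(i)<i$.

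\begin{lemma}[Circuit Value Problem~\cite{ladner,ghr}]
\label{lem:cvp}
Deciding whether $g_s=1$ in a given NAND-circuit is $\PP$-complete under logspace reductions.
\end{lemma}

\section{A Near-Cubic Algorithm}
\label{sec:algorithm}

In this section, we fix an instance of \garrival\ and compute its run profile $x$.

\subsection{Coarse Instances}
\label{ssec:coarse}

Suppose that we are given a finite set $A_v\subseteq\N_0$ of \emph{anchors} with $0\in A_v$ for each $v\in N$. The anchors partition $\N_0$ into the \emph{cells} of $v$. These are the set $\{0\}$, the sets $\{a+1,\dots,a'\}$ for consecutive anchors $a<a'$, and the set of all integers above $\max A_v$. A cell is \emph{long} if it has more than one element. The element of any other cell is an anchor.

\begin{definition}[Coarse Instance]
The coarse instance for $(A_v)_{v\in N}$ has the same graph and the same tokens as the original instance, but each $v\in N$ uses its edges in a different order. For consecutive anchors $a<a'$, the departures with numbers $a+1,\dots,a'$ are rearranged such that those along the same edge are consecutive. This splits them into at most $\deg(v)$ non-empty \emph{segments}. All departures after the first $\max A_v$ form one \emph{final segment}. They use the first edge of a fixed shortest path from $v$ to $T$.
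\end{definition}

If $a\in A_v$, then the first $a$ departures from $v$ use each outgoing edge $e$ exactly $h_e(a)$ times, just as in the original instance. Moreover, every move in a final segment brings a token closer to $T$, and there are at most $\sum_v\max A_v$ other moves. Thus, a run of the coarse instance has at most
\begin{equation}
\label{eq:moves}
 n\Bigl(t^++\sum_{v\in N}\max A_v\Bigr)
\end{equation}
moves. The next lemma, which adapts the argument of Fan and Kim~\cite{fankim}, says that such a run cannot be misleading everywhere.

\begin{lemma}[Existence of a Witness]
\label{lem:witness}
Let $y_v$ be the number of departures from $v\in N$ in a run of a coarse instance. Call $v$ a \emph{witness} if $x_v$ and $y_v$ lie in the same long cell of $v$. If there is no witness, then $y=x$.
\end{lemma}
\begin{proof}
Let $y(e)$ be the number of traversals of $e\in E_N$ in the coarse run. These numbers satisfy~\eqref{eq:conservation} as well. Assume that there is no witness. Then for each $v\in N$, the numbers $x_v$ and $y_v$ lie in different cells or are the same anchor. In both cases, some anchor $a$ satisfies $\min\{x_v,y_v\}\le a\le\max\{x_v,y_v\}$, and the second inequality can be made strict if $x_v\ne y_v$. Comparing both runs with the state after $a$ departures gives the following.
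\begin{itemize}
\item If $x_v\ge y_v$, then $x(e)\ge y(e)$ for all edges $e$ leaving $v$.
\item If $x_v<y_v$, then $x(e)\le h_e(a)\le y(e)$ for all edges $e$ leaving $v$. The second inequality is strict for the edge that $v$ uses last in the coarse run.
\end{itemize}
Suppose that $U\coloneqq\{v\in N\mid x_v<y_v\}$ is non-empty. Summing~\eqref{eq:conservation} over $U$ for both runs shows that the sum of $y(e)-x(e)$ over the edges leaving $U$ equals the same sum over the edges of $E_N$ entering $U$. The first sum has only non-negative terms and the second has only non-positive terms, so all terms are zero. Now consider the last move of the coarse run that starts in $U$. Its edge $e$ must leave $U$, since the token would otherwise have to move again from a vertex of $U$. But $y(e)>x(e)$ by the second item, a contradiction. Hence $y\le x$. Exchanging the roles of the two runs gives $x\le y$.
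\end{proof}

\begin{lemma}[Simulating Coarse Instances]
\label{lem:simulation}
The departure counts of a run of a coarse instance can be computed with $\bigO(K\log n)$ arithmetic operations, where $K\coloneqq\sum_{v\in N}\deg(v)|A_v|$.
\end{lemma}
\begin{proof}
There are at most $K$ segments, and their lengths can be computed from~\eqref{eq:h}. We give the final segments a length larger than~\eqref{eq:moves}, so that they are never completed. The \emph{current edge} of $v\in N$ is the edge of its first uncompleted segment, and its \emph{cost} is the number of departures left in that segment. We store some of the current edges, initially none, in the data structure of Lemma~\ref{lem:trees}. When a segment is completed, we delete its edge from the forest if it is stored there, and its tail moves on to the next segment. As long as some $v\in N$ holds a token, we perform the applicable one of the following steps.
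\begin{enumerate}
\item If $v$ is not a root, move $c$ tokens from $v$ to its root. Here, $c$ is the minimum of the number of tokens on $v$ and the costs on the path.
\item If $v$ is a root and its current edge leads to another tree, add this edge to the forest.
\item If $v$ is a root and its current edge leads into its own tree, then the edge closes a cycle. Move one token from $v$ around this cycle $c$ times, where $c$ is the smallest cost on the cycle.
\end{enumerate}
In Steps~1 and~3, the costs of the traversed edges decrease by $c$. All moves obey the rules of the coarse instance, so we are simulating a run. The departure counts can be read off from the final costs.

It remains to count. At most $K$ steps complete a segment, and this covers every Step~3. Step~2 happens at most once per segment. Every remaining step is a Step~1 that takes all tokens away from $v$, and so decreases the number of non-roots that hold a token. This number starts at zero and increases only in Step~2, by one. Hence, there are at most $3K$ steps. Each makes $\bigO(1)$ requests to the data structure, plus $\bigO(1)$ for each segment that it completes.
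\end{proof}

\subsection{Phases and Groups}
\label{ssec:groups}

Let $\pi_v$ be the expected number of visits to $v\in N$ if all tokens perform random walks until they hit $T$. In other words, $\pi$ solves the linear system
\begin{equation}
\label{eq:pi}
 \pi_v=b_v+\sum_{e=(u,v)\in E_N}\pi(e)\quad(\forall v\in N),
 \qquad\text{where }\pi(e)\coloneqq\frac{\pi_u}{\deg(u)}\text{ for }e=(u,v).
\end{equation}
The solution is unique because $T$ can be reached from every vertex, and it is positive because we removed the unreachable vertices. We call $\phi_v\coloneqq x_v/\pi_v$ the \emph{phase} of $v$. For the remainder of Section~\ref{sec:algorithm}, we identify all terminals into one vertex $\bot$ with phase $\phi_\bot\coloneqq1$.

The algorithm knows $\pi$, but not $\phi$. The difference between $x_v$ and $\pi_v$ can be exponentially large. Nevertheless, the two ends of a heavily used edge have almost the same phase.

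\begin{lemma}[Phases Along an Edge]
\label{lem:phases}
Every edge $e=(u,v)\in E_N$ satisfies $|\phi_u-\phi_v|\le m/\pi(e)$.
\end{lemma}
\begin{proof}
For each $v'\in N$, add to $E_N$ an edge $(\bot,v')$ on which both $x$ and $\pi$ have value $b_{v'}$. By~\eqref{eq:conservation} and~\eqref{eq:pi}, this turns $x$ and $\pi$ into circulations on $N\cup\{\bot\}$. For an edge $f$ with tail $u'$, write $\phi_f\coloneqq\phi_{u'}$ and $x(f)=\phi_f\pi(f)+\varepsilon(f)$. Then $\varepsilon(f)=0$ on the added edges, and $|\varepsilon(f)|<1$ on $E_N$ by~\eqref{eq:h}.

Assume $\phi_u\ne\phi_v$ and let $\theta\coloneqq\phi_v$. Let $U$ be the set of vertices with phase $>\theta$ if $\phi_u>\theta$, and the set of vertices with phase $\ge\theta$ otherwise. In both cases, $e$ has exactly one end in $U$. The circulation $x-\theta\pi$ has the value $(\phi_f-\theta)\pi(f)+\varepsilon(f)$ on $f$, and its net flow out of $U$ is zero. We have $\phi_f\ge\theta$ on edges leaving $U$ and $\phi_f\le\theta$ on edges entering $U$. Summing over all edges $f$ with exactly one end in $U$, we therefore get
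\[
 \sum_f|\phi_f-\theta|\,\pi(f)\le\sum_f|\varepsilon(f)|\le m .
\]
The term for $f=e$ is $|\phi_u-\phi_v|\,\pi(e)$.
\end{proof}

We now cluster the vertices as in Kruskal's algorithm. Initially, each vertex of $N\cup\{\bot\}$ is the \emph{leader} of its own cluster. We go through the edges $e\in E_N$ in order of non-increasing $\pi(e)$. If the ends of $e$ lie in different clusters, we merge these clusters, and one of the two \emph{loses}. If one of them contains $\bot$, then the other one loses. Otherwise the smaller one loses, with ties broken arbitrarily. Let $r$ be the leader of the losing cluster. We define
\[
 S_r\coloneqq\text{the losing cluster},\qquad
 p(r)\coloneqq\text{the leader of the other cluster},\qquad
 \eta_r\coloneqq\frac{nm}{\pi(e)},
\]
and $p(r)$ becomes the leader of the merged cluster. In the end, only the cluster led by $\bot$ remains, so $S_r$, $p(r)$, and $\eta_r$ are defined for all $r\in N$. We call $S_r$ the \emph{group} of $r$.

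The \emph{chain} of $v\in N$ is the sequence $r_0=v$, $r_1=p(r_0)$, \dots, $r_k=\bot$ of the successive leaders of its cluster. The groups containing $v$ are exactly $S_{r_0},\dots,S_{r_{k-1}}$. The \emph{radii} of $v$ are $\rho_0\coloneqq0$ and $\rho_i\coloneqq\eta_{r_{i-1}}$ for $1\le i\le k$. The dependence of $k$, $r_i$, and $\rho_i$ on $v$ will be clear from the context.

\begin{lemma}[Properties of Groups]
\label{lem:groups}
For all $v,r\in N$, the following hold.
\begin{enumerate}
\item[(a)] The chain of $v$ satisfies $k\le1+\log n$ and $\rho_0\le\rho_1\le\dots\le\rho_k$.
\item[(b)] We have $|\phi_v-\phi_{r_i}|\le\rho_i$ for all $0\le i\le k$.
\item[(c)] We have $\pi_r\eta_r\le nm\prod_{u\in S_r}\deg(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Whenever the cluster of $v$ loses against a cluster without $\bot$, its size at least doubles. The radii are non-decreasing because of the order in which we go through the edges.

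(b) This is trivial for $i=0$. For $i\ge1$, let $e$ be the edge at which $r_{i-1}$ loses. The merged cluster contains $v$ and $r_i$. They are joined by an undirected path of fewer than $n$ edges $f$, all with $\pi(f)\ge\pi(e)$. By Lemma~\ref{lem:phases}, their phases differ by at most $nm/\pi(e)=\rho_i$.

(c) Let $e$ be the edge at which $r$ loses. Follow a simple directed path from $r$ to $\bot$ up to the first edge $f$ that leaves $S_r$. By~\eqref{eq:pi}, we have $\pi_{u'}\ge\pi_u/\deg(u)$ for every edge $(u,u')$ within $N$, and hence $\pi(f)\ge\pi_r/\prod_{u\in S_r}\deg(u)$. The ends of $f$ lie in different clusters just before $e$ is processed. Thus $f$ does not come before $e$, and $\pi(e)\ge\pi(f)$. The claim follows from the definition of $\eta_r$.
\end{proof}

Part~(b) says that the phase of $p(r)$ confines $x_r$ to an interval of length $2\pi_r\eta_r$. On a switch graph, part~(c) says that $\bigO(|S_r|+\log n)$ further bits then determine $x_r$. By part~(a), these are $\bigO(n\log n)$ bits over all groups. Our algorithm will spend an amortized constant number of coarse instances on each of them.

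\subsection{Sharing the Search}
\label{ssec:search}

Let $q\coloneqq9n$, and for each $r\in N$ let
\[
 R_r\coloneqq\lceil3\pi_r\eta_r\rceil\qquad\text{and}\qquad \ell_r\coloneqq2R_r+1 .
\]
For each $r\in N$, the algorithm keeps a finitely supported weight function $w_r:\Z\to\N_0$ with total weight $W_r\coloneqq\sum_jw_r(j)$. One should think of $w_r(j)/W_r$ as our confidence that $x_r=j$. The weights determine a coarse instance in three steps.

\begin{description}
\item[Markers.] For $i=1,\dots,q$, the smallest integer $j$ with $\sum_{j'\le j}w_r(j')\ge iW_r/q$ is a \emph{marker} of $r$. Removing the markers from $\R$ leaves open intervals, the \emph{gaps} of $r$. The integers in a gap have total weight at most $W_r/q$.

\item[Zones.] Let $v\in N$ have the chain $r_0,\dots,r_k$. For $i<k$, the \emph{level-$i$ zones} of $v$ are the intervals $[\,j/\pi_{r_i}-\rho_i,\ j/\pi_{r_i}+\rho_i\,]$, where $j$ ranges over the markers of $r_i$. The only level-$k$ zone is $[1-\rho_k,1+\rho_k]$.

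\item[Anchors.] The set $A_v$ consists of $0$ and, for every zone $[\alpha,\beta]$ of $v$, of those of the two numbers $\lceil\pi_v\alpha\rceil-1$ and $\lfloor\pi_v\beta\rfloor$ that are non-negative.
\end{description}

An integer $z$ satisfies $z/\pi_v<\alpha$ if and only if $z\le\lceil\pi_v\alpha\rceil-1$, and $z/\pi_v>\beta$ if and only if $z>\lfloor\pi_v\beta\rfloor$. Thus, the anchors have the following effect.
\begin{equation}
\label{eq:zones}
\parbox{0.85\linewidth}{If $z$ and $z'$ lie in the same cell of $v$, then for every zone of $v$, the numbers $z/\pi_v$ and $z'/\pi_v$ are both to its left, both inside it, or both to its right.}
\end{equation}

Let $y$ be the departure counts of a run of this coarse instance, and let $\psi_v\coloneqq y_v/\pi_v$. We call $v$ a \emph{suspect} if $y_v$ lies in a long cell and $\psi_v$ lies in the level-$k$ zone of $v$. Zones of level $0$ are single points, so by~\eqref{eq:zones}, none of them contains $\psi_v$ if $v$ is a suspect. Hence, there is a largest $i$ such that $\psi_v$ lies in no level-$i$ zone, and $i<k$. We say that the suspect $v$ \emph{reports} the number $\pi_{r_i}\psi_v$ to $r_i$. This number is not a marker of $r_i$, so it lies in a gap. Algorithm~\ref{algo:main} treats every report as a hint about $x_{r_i}$.

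\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Computing the run profile.}
\label{algo:main}
solve~\eqref{eq:pi}, and compute $p(r)$, $\eta_r$, $R_r$, and $\ell_r$ for all $r\in N$\;
\lFor{$r\in N$}{$w_r(0)\gets q\ell_r$, and $w_r(j)\gets0$ for all $j\ne0$}
\While{true}{
 compute markers, zones, and anchors from the weights\;
 $y\gets$ departure counts of a run of the coarse instance \tcp*{Lemma~\ref{lem:simulation}}
 \lIf{there is no suspect}{\KwRet{$y$}}
 \For{every $r\in N$ that receives a report}{
  $J\gets$ union of the gaps of $r$ that contain a number reported to $r$\;
  $I\gets$ union of the sets $\{\lfloor z\rfloor-R_r,\dots,\lfloor z\rfloor+R_r\}$ over all $z$ reported to $r$\;
  $c\gets\lceil W_r/(q\ell_r)\rceil$\;
  double $w_r(j)$ for all integers $j\in J$, and then add $c$ to $w_r(j)$ for all $j\in I$\;
 }
}
\end{algorithm}

We call an iteration of the while-loop a \emph{round}. Most reports may be wrong, but those of witnesses are not.

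\begin{lemma}[Witnesses Report Correctly]
\label{lem:report}
Every witness is a suspect. If a witness reports $z$ to $r$, then $x_r$ lies in the same gap of $r$ as $z$, and $|x_r-\lfloor z\rfloor|\le R_r$.
\end{lemma}
\begin{proof}
Let $v$ be a witness. By~\eqref{eq:zones}, the numbers $\phi_v$ and $\psi_v$ have the same position relative to every zone of $v$. Lemma~\ref{lem:groups}(b) and $\phi_\bot=1$ place $\phi_v$ in the level-$k$ zone. So $\psi_v$ lies there as well, and $v$ is a suspect. Suppose that it reports $z=\pi_r\psi_v$ to $r=r_i$.

Let $j$ be any marker of $r$. The numbers $\psi_v$ and $\phi_v$ are outside of the level-$i$ zone with center $j/\pi_r$, and on the same side of it. Since this zone has radius $\rho_i$ and $|\phi_v-\phi_r|\le\rho_i$, the phase $\phi_r$ lies strictly on that side of the center. Multiplying by $\pi_r$, we see that $z$ and $x_r$ lie strictly on the same side of $j$. As $j$ was arbitrary, they lie in the same gap.

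By the maximality of $i$, some level-$(i+1)$ zone contains $\psi_v$, and hence also $\phi_v$. Using $\rho_i\le\rho_{i+1}=\eta_r$, we get
\[
 |z-x_r|\le\pi_r\bigl(|\psi_v-\phi_v|+|\phi_v-\phi_r|\bigr)\le\pi_r(2\rho_{i+1}+\rho_i)\le3\pi_r\eta_r .
\]
So the integer $|x_r-\lfloor z\rfloor|$ is smaller than $3\pi_r\eta_r+1$, and therefore at most $R_r$.
\end{proof}

\begin{lemma}[Analysis of Algorithm~\ref{algo:main}]
\label{lem:rounds}
Algorithm~\ref{algo:main} returns the run profile after
\[
 \Lambda=\bigO\Bigl(n\log m+\log n\sum_{u\in N}\log\deg(u)\Bigr)
\]
rounds. In each round, the product $\prod_{r\in N}W_r$ grows by a factor of at most $\sqrt2$.
\end{lemma}
\begin{proof}
If there is no suspect, then there is no witness by Lemma~\ref{lem:report}, and $y=x$ by Lemma~\ref{lem:witness}. So the output is correct. Consider a round with a suspect. This round has a witness: If $y\ne x$, this is Lemma~\ref{lem:witness}, and if $y=x$, then every suspect is a witness.

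We first bound the growth of the weights. Weights never decrease, so $W_r\ge q\ell_r$ always holds, and thus $c\le2W_r/(q\ell_r)$. Suppose that $r$ receives $n_r$ reports. The doubling adds at most $n_rW_r/q$ to $W_r$, and the additions on $I$ add at most $n_r\ell_rc\le2n_rW_r/q$. Each suspect makes just one report, so $\sum_rn_r\le n$. Hence, $\prod_rW_r$ grows by a factor of at most
\[
 \prod_{r\in N}\Bigl(1+\frac{3n_r}{q}\Bigr)\le\exp(1/3)<\sqrt2 .
\]

Next, consider the quantities
\[
 \mu_r\coloneqq w_r(x_r)+\frac{W_r}{q\ell_r}\qquad\text{and}\qquad\Phi\coloneqq\prod_{r\in N}\frac{\mu_r}{W_r}.
\]
No $\mu_r$ ever decreases. If a witness reports to $r$, then $x_r\in J\cap I$ by Lemma~\ref{lem:report}. The new value of $w_r(x_r)$ is then at least $2w_r(x_r)+W_r/(q\ell_r)$, so $\mu_r$ at least doubles. Consequently, every round with a suspect multiplies $\Phi$ by at least $2/\sqrt2=\sqrt2$. Initially we have $\Phi\ge\prod_r1/(q\ell_r)$, and $\Phi\le2^n$ holds throughout. So there are at most $2n+2\sum_r\log(q\ell_r)$ such rounds.

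Finally, Lemma~\ref{lem:groups}(c) gives $\ell_r\le6\pi_r\eta_r+3\le9nm\prod_{u\in S_r}\deg(u)$. Each vertex lies in at most $1+\log n$ groups by Lemma~\ref{lem:groups}(a), and hence
\[
 \sum_{r\in N}\log(q\ell_r)\le n\log(81n^2m)+(1+\log n)\sum_{u\in N}\log\deg(u).\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:algorithm}
The run profile of an instance of \garrival\ with $n$ vertices, $m$ edges, and $t^+$ tokens can be computed deterministically with $\bigO(n^2m\log^4m)$ arithmetic operations on numbers with $\bigO(n\log^2m+\log t^+)$ bits. On switch graphs, $\bigO(n^3\log^3n)$ arithmetic operations suffice. In particular, \arrival\ can be decided with $\softO(n^4)$ bit operations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rounds}, we have $\Lambda=\bigO(n\log^2m)$ in general and $\Lambda=\bigO(n\log n)$ on switch graphs. Solving~\eqref{eq:pi} by Gaussian elimination and forming the groups takes $\bigO(n^3+m\log m)$ operations.

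We store each $w_r$ as a sorted list of intervals on which it is constant. A report adds at most four endpoints, so all lists together have length $\bigO(n\Lambda)$. In each round, one scan of the lists finds the markers, and after sorting the reports, a second scan updates the weights. This takes $\bigO(n\Lambda+n^2)$ operations. By Lemma~\ref{lem:groups}(a), each vertex has $\bigO(n\log n)$ zones and anchors. Computing and sorting the anchors and finding the reports thus takes $\bigO(n^2\log^2n)$ operations. Lemma~\ref{lem:simulation} applies with $K=\bigO(nm\log n)$. Altogether, the rounds take $\bigO\bigl(\Lambda(nm\log^2n+n\Lambda)\bigr)$ operations, which gives both bounds.

It remains to bound the length of the numbers. Let $L\coloneqq n\log m+\log t^+$. In the unknowns $\pi_u/\deg(u)$, the system~\eqref{eq:pi} has an integer matrix whose column $u$ has $\ell_1$-norm at most $2\deg(u)$. So all minors of the augmented matrix have $\bigO(L)$ bits. The intermediate values of Gaussian elimination are quotients of such minors~\cite{edmonds}, and the same bound follows for $\pi_r$, $\eta_r$, $R_r$, and $\ell_r$.

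A suspect $v$ satisfies $0\le\psi_v\le1+\max_u\eta_u$. Hence, in all rounds, the support of $w_r$ lies between $-R_r$ and $\pi_r(1+\max_u\eta_u)+R_r$. Thus, markers, zones, and anchors have $\bigO(L)$ bits, and by~\eqref{eq:moves}, so do all numbers in the simulation. Lastly, Lemma~\ref{lem:rounds} gives $W_r\le q\ell_r2^{\Lambda/2}$, so the weights have $\bigO(L+\Lambda)$ bits. With fast integer arithmetic, each arithmetic operation costs $\softO(n+\log t^+)$ bit operations.
\end{proof}

\section{\texorpdfstring{$\mathsf{P}$}{P}-Completeness for Treewidth Two}
\label{sec:hardness}

We now return to a single token on a switch graph. A direct simulation of gates by tokens runs into the problem that a token cannot be copied. We therefore store the gate values in the binary expansion of a number of visits, where they can be read any number of times.

\subsection{Filters}
\label{ssec:filters}

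A \emph{filter} from a vertex $u$ to a vertex $v$ consists of a set of inner vertices with their even and odd edges, and of one \emph{entry edge} with tail $u$. All these edges end at inner vertices, at $u$, or at $v$. A token that is sent along the entry edge walks until it reaches $u$ or $v$. In the first case it \emph{returns}, and in the second case it \emph{passes}. We send in tokens one after the other, without resetting the inner vertices in between.

\begin{definition}[Wire and Composition]
The \emph{wire} $\mathsf I$ is the filter without inner vertices whose entry edge is $(u,v)$. Given filters $F$, $B$, and $H$, the filter $[F,B,H]$ from $u$ to $v$ consists of a new vertex $w$ and
\begin{itemize}
\item a copy of $F$ from $u$ to $w$, whose entry edge is the entry edge of $[F,B,H]$,
\item a copy of $B$ from $w$ to $u$, whose entry edge is the even edge of $w$, and
\item a copy of $H$ from $w$ to $v$, whose entry edge is the odd edge of $w$.
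\end{itemize}
\end{definition}

All our filters are obtained from wires by composition. By induction, $v$ can be reached from the entry edge, and both $u$ and $v$ can be reached from every inner vertex, always via inner vertices only. A vertex that is visited infinitely often uses both of its edges infinitely often. It follows that every token returns or passes, and that infinitely many tokens pass. For a filter $F$ and $y\ge1$, we can therefore define $\tau_F(y)$ as the number of tokens that have been sent in when the $y$-th token passes. We also let $f_F(x)$ be the number of tokens that pass among the first $x$. For example, $\tau_{\mathsf I}(y)=y$ and $f_{\mathsf I}(x)=x$.

\begin{lemma}[Composition Formula]
\label{lem:composition}
For all $y\ge1$, we have $\tau_{[F,B,H]}(y)=\tau_F\bigl(y+f_B(\tau_H(y))\bigr)$.
\end{lemma}
\begin{proof}
Consider the moment at which the $y$-th token passes $[F,B,H]$. It is also the $y$-th token to pass $H$, so the odd edge of $w$ has been used exactly $\tau_H(y)$ times. The latest departure from $w$ used the odd edge, so the even edge has been used equally often. Hence, $f_B(\tau_H(y))$ tokens have passed $B$. A token that passes $F$ never enters $F$ again, and it ends its walk by passing either $B$ or $H$. So exactly $y+f_B(\tau_H(y))$ tokens have passed $F$, and the current token is the last of them.
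\end{proof}

We define two families of filters. First, let $M_1\coloneqq\mathsf I$, and for $a\ge1$ let
\[
 M_{2a}\coloneqq[M_a,\mathsf I,\mathsf I]\qquad\text{and}\qquad M_{2a+1}\coloneqq[\mathsf I,\mathsf I,M_{2a}] .
\]
By Lemma~\ref{lem:composition} and induction, we have $\tau_{M_a}(y)=ay$ and hence $f_{M_a}(x)=\lfloor x/a\rfloor$. The filter $M_a$ has $\bigO(\log a)$ inner vertices. Second, let $D_a\coloneqq[\mathsf I,M_a,\mathsf I]$, which satisfies $\tau_{D_a}(y)=y+\lfloor y/a\rfloor$.

\subsection{Simulating Circuits}
\label{ssec:circuits}

We regard a filter $H$ as a register that stores the \emph{value} $\val(H)\coloneqq\tau_H(1)+1$. If $\val(H)=z$, then Lemma~\ref{lem:composition} gives
\begin{align}
 \val([M_a,\mathsf I,H])&=az+1,\label{eq:mul}\\
 \val([\mathsf I,M_a,H])&=\lfloor(z-1)/a\rfloor+2,\label{eq:div}\\
 \val([D_a,\mathsf I,H])&=z+\lfloor z/a\rfloor+1.\label{eq:add}
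\end{align}
We call these three ways of extending $H$ \emph{instructions}. They allow us to read any bit of the register without losing its content. Let $\bit_j(z)$ denote the coefficient of $2^j$ in the binary expansion of $z$.

\begin{lemma}[Reading a Bit]
\label{lem:bit}
For every $j\ge0$, there is a sequence of four instructions that adds $\bigO(j+1)$ vertices and turns any value $z$ into $z+3-\bit_j(z)$.
\end{lemma}
\begin{proof}
Let $P\coloneqq2^{j+1}$. We apply~\eqref{eq:add} with $a=P$, then~\eqref{eq:mul} with $a=2$, then~\eqref{eq:mul} with $a=P/2$, and finally~\eqref{eq:div} with $a=P+1$. With $z'\coloneqq z+\lfloor z/P\rfloor+1$, the successive values are
\[
 z',\qquad 2z'+1,\qquad Pz'+\frac P2+1,\qquad\left\lfloor\frac{Pz'+P/2}{P+1}\right\rfloor+2 .
\]
Let $r\coloneqq z\bmod P$. Then $Pz'=(P+1)z+P-r$, so the last value equals
\[
 z+2+\left\lfloor\frac{3P/2-r}{P+1}\right\rfloor .
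\]
The rounded term is $1$ if $r\le P/2-1$, and $0$ if $P/2\le r<P$. So it equals $1-\bit_j(z)$.
\end{proof}

\begin{lemma}[Storing a Circuit]
\label{lem:circuit}
For a NAND-circuit $g_0,\dots,g_s$, there is a sequence of $9s$ instructions that adds $\bigO(s^2)$ vertices and turns $\mathsf I$ into a filter $H_s$ with $\bit_1(\val(H_s))=g_s$.
\end{lemma}
\begin{proof}
We construct filters $H_0,\dots,H_s$ that store one gate in the middle bit of each octal digit. Formally, we maintain
\[
 \bit_{3(i-j)+1}(\val(H_i))=g_j\qquad\text{for all }0\le j\le i .
\]
The filter $H_0\coloneqq\mathsf I$ has value $2$, which agrees with $g_0=1$. To obtain $H_i$ from $H_{i-1}$, we first apply~\eqref{eq:mul} with $a=8$. This appends the octal digit $1$ and moves each $g_j$ with $j<i$ to position $3(i-j)+1$. Then we apply Lemma~\ref{lem:bit} twice, for the positions $3(i-a(i))+1$ and $3(i-b(i))+1$. The last octal digit becomes first $4-g_{a(i)}$ and then $7-g_{a(i)}-g_{b(i)}$. There is no carry, so all other digits stay the same. In binary, the last digit is now $101$ if both inputs are true, and $110$ or $111$ otherwise. Its middle bit is therefore $g_i$.
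\end{proof}

\begin{theorem}
\label{thm:hardness}
\arrival\ is $\PP$-complete under logspace reductions, even on outerplanar switch graphs. In particular, it is $\PP$-complete on switch graphs of treewidth at most two.
\end{theorem}
\begin{proof}
Containment in $\PP$ follows from~\cite{fankim} or from Theorem~\ref{thm:algorithm}. For hardness, we reduce from the problem in Lemma~\ref{lem:cvp}. Let $H_s$ be the filter from Lemma~\ref{lem:circuit} and let $z\coloneqq\val(H_s)$. We obtain $H^+$ from $H_s$ by applying Lemma~\ref{lem:bit} with $j=1$, and we obtain $H^-$ from $H_s$ by applying~\eqref{eq:mul} twice with $a=1$. Then
\[
 \val(H^+)=z+3-g_s\qquad\text{and}\qquad\val(H^-)=z+2 .
\]
Our instance consists of a copy of $H^+$ from $o$ to $d$, whose entry edge is the even edge of $o$, and a copy of $H^-$ from $o$ to $\overline d$, whose entry edge is the odd edge of $o$. The outgoing edges of $d$ and $\overline d$ are loops. Both destinations can be reached from every other vertex. The token tries the two filters alternately, starting with $H^+$, until it passes one of them. So it reaches $d$ if and only if $\tau_{H^+}(1)\le\tau_{H^-}(1)$, that is, if and only if $g_s=1$.

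The graph consists of $\bigO(s)$ instructions in series. The parameter of each is of the form $2^j$ or $2^j+1$ with $j=\bigO(s)$, and its gadget can be written down from $j$ with the help of a counter. Hence, the reduction runs in logarithmic space.

It remains to check outerplanarity. In every composition $[F,B,H]$ that we used, at least one of $F$ and $B$ is a wire. We claim that each of our filters can be drawn with its vertices on a line, with $u$ and $v$ at the two ends, and with non-crossing arcs above the line. This is clear for the wire. For $[F,B,H]$, place $w$ between $u$ and $v$, and draw $H$ between $w$ and $v$. One of $F$ and $B$ is a wire. Draw the other one between $u$ and $w$, mirrored if necessary, and draw the wire as an arc above it. This proves the claim. Finally, draw $H^+$ to the left of $o$ and $H^-$ to its right.
\end{proof}

\subsection{Forests}
\label{ssec:forests}

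We finish by showing that treewidth two is the point at which the problem becomes hard.

\begin{proposition}
\label{prop:forests}
On switch graphs of treewidth at most one, \arrival\ is in $\LL$.
\end{proposition}
\begin{proof}
Paths in a forest can be followed in logarithmic space~\cite{cookmckenzie}. The answer is immediate if only one destination lies in the component of $o$, or if the path from $o$ to one destination contains the other. Otherwise, the token first meets the path $Q$ from $d$ to $\overline d$ at the interior vertex that is closest to $o$, and we may take this vertex as the origin. The walk is finite, so whenever the token leaves $Q$, it comes back at the same vertex. Every interior vertex of $Q$ has an outgoing edge along $Q$, because it can reach a destination. Thus, it either forwards the token to its two neighbors on $Q$ alternately, or always to the same neighbor. In the second case, we call it \emph{one-way}.

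If the origin is one-way, the token ends at the destination on the side to which the origin points. Otherwise, we compute for each side the number $\tau$ of attempts that the token needs in order to get through. We start at the destination with $\tau=1$ and scan the interior vertices towards the origin. A one-way vertex sets $\tau$ to $\infty$ if it points towards the origin. It sets $\tau$ to $1$ if it points away, since the token then never comes back. Any other vertex increases $\tau$ by one if its even edge points towards the origin, and leaves $\tau$ unchanged otherwise. The side with the smaller $\tau$ wins, and a tie goes to the side of the even edge of the origin. All finite values are at most $n$, so logarithmic space suffices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{auger}
D.~Auger, P.~Coucheney, and L.~Duhaz\'e.
Polynomial time algorithm for ARRIVAL on tree-like multigraphs.
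In \emph{MFCS 2022}, 12:1--12:14.

\bibitem{chendask}
F.~Chen and C.~Daskalakis.
Computing fixed points of $\ell_1$-contractions in polynomial time.
arXiv:2612.23939, 2026.

\bibitem{clarkson}
K.~L. Clarkson.
Las Vegas algorithms for linear and integer programming when the dimension is small.
\emph{J. ACM}, 42(2):488--499, 1995.

\bibitem{cookmckenzie}
S.~A. Cook and P.~McKenzie.
Problems complete for deterministic logarithmic space.
\emph{J. Algorithms}, 8(3):385--394, 1987.

\bibitem{deanmunshi}
B.~C. Dean and S.~Munshi.
Faster algorithms for stable allocation problems.
\emph{Algorithmica}, 58(1):59--81, 2010.

\bibitem{dohrau}
J.~Dohrau, B.~G\"artner, M.~Kohler, J.~Matou\v{s}ek, and E.~Welzl.
ARRIVAL: A zero-player graph game in NP $\cap$ coNP.
In \emph{A Journey Through Discrete Mathematics}, 367--374. Springer, 2017.

\bibitem{edmonds}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
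\emph{J. Res. Nat. Bur. Standards}, 71B:241--245, 1967.

\bibitem{fankim}
C.~Fan and J.~Kim.
A polynomial-time algorithm for ARRIVAL.
arXiv:2611.33785, 2026.

\bibitem{switching}
J.~Fearnley, M.~Gairing, M.~Mnich, and R.~Savani.
Reachability switching games.
\emph{Log. Methods Comput. Sci.}, 17(2):10:1--10:29, 2021.

\bibitem{friedrichlevine}
T.~Friedrich and L.~Levine.
Fast simulation of large-scale growth models.
\emph{Random Structures \& Algorithms}, 42(2):185--213, 2013.

\bibitem{subexp}
B.~G\"artner, S.~Haslebacher, and H.~P. Hoang.
A subexponential algorithm for ARRIVAL.
In \emph{ICALP 2021}, 69:1--69:14.

\bibitem{ladders}
B.~G\"artner, S.~Haslebacher, and H.~P. Hoang.
Sinks and ladders: ARRIVAL and SSG with two vertices per level.
In \emph{FUN 2026}, 19:1--19:16.

\bibitem{treelike}
E.~Ghorbani, J.~Leander Hoff, and M.~Mnich.
A quasi-polynomial time algorithm for Multi-Arrival on tree-like multigraphs.
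In \emph{STACS 2025}, 39:1--39:19.

\bibitem{cuberoot}
E.~Ghorbani, R.~Lopes, and M.~Mnich.
ARRIVAL in cube-root subexponential time.
arXiv:2610.28241, 2026.

\bibitem{goldbergtarjan}
A.~V. Goldberg and R.~E. Tarjan.
A new approach to the maximum-flow problem.
\emph{J. ACM}, 35(4):921--940, 1988.

\bibitem{ghr}
R.~Greenlaw, H.~J. Hoover, and W.~L. Ruzzo.
\emph{Limits to Parallel Computation: P-Completeness Theory}.
Oxford University Press, 1995.

\bibitem{haslebacher}
S.~Haslebacher.
ARRIVAL: Recursive framework \& $\ell_1$-contraction.
In \emph{ICALP 2025}, 95:1--95:17. arXiv:2502.06477.

\bibitem{hoang}
H.~P. Hoang.
\emph{On Two Combinatorial Reconfiguration Problems: Reachability and Hamiltonicity}.
PhD thesis, ETH Zurich, 2022.

\bibitem{hlmppw}
A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp, and D.~B. Wilson.
Chip-firing and rotor-routing on directed graphs.
In \emph{In and Out of Equilibrium 2}, 331--364. Birkh\"auser, 2008.

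\bibitem{holroydpropp}
A.~E. Holroyd and J.~Propp.
Rotor walks and Markov chains.
In \emph{Algorithmic Probability and Combinatorics}, Contemp. Math. 520, 105--126. AMS, 2010.

\bibitem{ladner}
R.~E. Ladner.
The circuit value problem is log space complete for P.
\emph{SIGACT News}, 7(1):18--20, 1975.

\bibitem{manuell}
G.~Manuell.
A simple lower bound for ARRIVAL.
arXiv:2108.06273, 2021.

\bibitem{sleatortarjan}
D.~D. Sleator and R.~E. Tarjan.
A data structure for dynamic trees.
\emph{J. Comput. System Sci.}, 26(3):362--391, 1983.

\bibitem{webster}
T.~Webster.
The recursive Arrival problem.
\emph{EPTCS}, 390:168--184, 2023.

\end{thebibliography}

\end{document}
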